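\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\CJ}{\mathcal J}
\newcommand{\bC}{\mathbf C}
\newcommand{\m}{\mathbf m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\btau}{{\boldsymbol{\tau}}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Directional growth and Lipschitz equivalence]{A short proof of the Lipschitz invariance of the directional growth function}
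\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rao and Zhang proved that Lipschitz equivalent dust-like self-similar sets have the same directional growth function. Their proof rests on the matchable condition of Rao, Ruan and Wang and on the structure theory of the higher dimensional Frobenius problem.

We give a short self-contained proof that uses neither. It consists of two comparisons of words, one induced by the bi-Lipschitz map and the other supplied by Dickson's lemma.

The first comparison, combined with a geometric series, also gives a short proof of Rao and Zhang's classification of the sets with coplanar ratios.
\end{abstract}

\maketitle

\section{Introduction}

Two metric spaces $E$ and $F$ are \emph{Lipschitz equivalent}, in symbols $E\sim F$, when some bijection between them is Lipschitz and has a Lipschitz inverse. A self-similar set $E=\bigcup_{j=1}^m\phi_j(E)\subset\R^d$, $m\geq2$, is \emph{dust-like} when this union is disjoint. The ratios of the similarities $\phi_j$ form its \emph{contraction vector} $\brho=(\rho_1,\dots,\rho_m)$, and $\D(\brho)$ stands for the family of dust-like sets with this vector. The equivalence class of $E$ depends on $\brho$ alone, so it makes sense to write $\D(\brho)\sim\D(\btau)$.

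The problem of deciding when $\D(\brho)\sim\D(\btau)$ goes back to Cooper and Pignataro \cite{CP} (1988) and Falconer and Marsh \cite{FM} (1992). Rao, Ruan and Wang \cite{RRW} (2012) found a necessary condition, the matchable condition, and settled the case of two vectors of full rank. Rao and Zhang \cite{RZ} (2015) extracted from that condition a numerical invariant, the directional growth function of Fan, Rao and Zhang \cite{FRZ}. Commensurable ratios were classified by Xi and Xiong \cite{XX} (2021). See \cite{RRW13} for a survey, and \cite{RX,Gas} for recent work on Lipschitz surjections.

The present note gives new proofs of the two main results of \cite{RZ}. We first recall the notions involved.

Write $\langle\brho\rangle$ for the multiplicative group generated by $\rho_1,\dots,\rho_m$, and $s$ for its rank. A \emph{pseudo-basis} of $\brho$ is an $s$-tuple $\blambda$ of positive numbers with $\langle\brho\rangle\subset\langle\blambda\rangle$. Its entries are multiplicatively independent, so the rule $\log_\blambda(\lambda_1^{z_1}\cdots\lambda_s^{z_s})=z$ identifies $\langle\blambda\rangle$ with $\Z^s$. With $\N=\{0,1,\dots\}$ and $\R^+=[0,\infty)$, put
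$$
X_j=\log_\blambda\rho_j,\qquad \CJ_X=\sum_{j=1}^m\N X_j,\qquad \bC_X=\sum_{j=1}^m\R^+X_j .
$$
Let $\Sigma_m^*$ be the set of finite words in the letters $1,\dots,m$, including the empty word. For $\bi=i_1\dots i_k$ put $\rho_\bi=\rho_{i_1}\cdots\rho_{i_k}$ and $\kappa(\bi)=\log_\blambda\rho_\bi=X_{i_1}+\dots+X_{i_k}$. The function
$$
N_X(z)=\#\{\bi\in\Sigma_m^*;\ \kappa(\bi)=z\},\qquad z\in\Z^s,
$$
is finite, and it is positive exactly on $\CJ_X$. The \emph{multiplicity} $\m_X(x)$ of a point $x\in\bC_X$ is the least value of $N_X$ on the points of $\CJ_X$ nearest to $x$. The \emph{directional growth function} is
\begin{equation}\label{gamma}
\gamma_X(\theta)=\lim_{k\to\infty}\frac{\log\m_X(k\theta)}{k},\qquad \theta\in\bC_X,\ |\theta|=1 .
\end{equation}
The existence of this limit is due to \cite{FRZ}; we reprove it in Remark \ref{exists}.

\begin{theorem}\label{main1} {\rm(\cite[Theorem 1.4]{RZ})}
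Suppose that $\D(\rho_1,\dots,\rho_m)\sim\D(\tau_1,\dots,\tau_n)$, and that $\blambda$ is a pseudo-basis of both vectors. Put $X_j=\log_\blambda\rho_j$ and $Y_k=\log_\blambda\tau_k$. Then

{\rm(i)} $\bC_X=\bC_Y$;

{\rm(ii)} $\gamma_X(\theta)=\gamma_Y(\theta)$ for every unit vector $\theta\in\bC_X$.
\end{theorem}

The vector $\brho$ is \emph{coplanar} if $X_1,\dots,X_m$ lie on an affine hyperplane of $\R^s$. A change of pseudo-basis acts on the $X_j$ by an invertible linear map, so it does not affect this property. The \emph{$p$-th iteration} of $\brho$ is the vector $\brho^p=(\rho_\bi)_{|\bi|=p}$.

\begin{theorem}\label{main2} {\rm(\cite[Theorem 1.6]{RZ})}
Two coplanar vectors satisfy $\D(\brho)\sim\D(\btau)$ exactly when $\brho^p$ is a permutation of $\btau^q$ for some $p,q\geq1$.
\end{theorem}

The only earlier proofs that we know are the original ones. There, Theorem \ref{main1} is reached in four stages:
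\begin{itemize}
\item[(a)] a bi-Lipschitz map multiplies measure by a constant on some cylinder \cite{CP,FM,XR};
\item[(b)] hence the cut sets of the two systems are matchable \cite{RRW};
\item[(c)] multiplicities at nearby points differ by a polynomial factor, which is proved in \cite{FRZ} with saturated cones, an induction over the faces of $\bC_X$, and multinomial estimates;
\item[(d)] the matching of cut sets is converted into a comparison of multiplicities \cite{RZ}.
\end{itemize}
We keep the known argument for (a), and give it in full. Stages (b) and (d) are dropped: words with the same ratio already have disjoint cylinders, so they can be counted without cut sets. Stage (c) is replaced by a direct operation on words, which treats the interior and the boundary of the cone alike. For Theorem \ref{main2}, the original proof also needs the rigidity theorem of \cite{FRZ}, obtained from a formula for $\gamma_X$ and the theory of algebraic curves. Our proof of it does not involve $\gamma_X$.

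Apart from textbook facts, the proofs use two outside results. The first is that a set in $\D(\brho)$ has Hausdorff dimension $\delta$, where $\sum_j\rho_j^\delta=1$ \cite{Hut}. The second is Dickson's lemma, stated in Section 3.

Section 2 contains the first comparison of words and the proof of Theorem \ref{main1}(i). Section 3 contains the second comparison. The two are combined in Section 4 to give Theorem \ref{main1}(ii). Section 5 treats Theorem \ref{main2} and depends only on Section 2.

\section{\textbf{Lipschitz invariants}}

\subsection{Symbolic spaces}
Give $\Sigma_m=\{1,\dots,m\}^{\N}$ the metric $d_\brho(x,y)=\rho_{x\wedge y}$ for $x\neq y$, where $x\wedge y$ is the longest common prefix. If $E\in\D(\brho)$ and $\Delta>0$ is the least distance between two of the pieces $\phi_j(E)$, then the coding map $\pi:\Sigma_m\to E$ satisfies
$$
\Delta\, d_\brho(x,y)\leq|\pi x-\pi y|\leq\diam(E)\,d_\brho(x,y).
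$$
So $E\sim(\Sigma_m,d_\brho)$. The cylinder $[\bi]$ of sequences beginning with $\bi$ has diameter $\rho_\bi$. For each letter $a$, the cylinder $[\bi a]$ is at distance at least $\rho_\bi$ from its complement.

\subsection{Transferring words}
The first two steps below are the arguments of \cite{FM} and \cite{CP,XR}, as presented in \cite{RRW,RRW13}. Property (1) was observed in \cite{RRW} on the way to the matchable condition.

\begin{pro}\label{transfer}
If $\D(\brho)\sim\D(\btau)$, there is a map $\sigma:\Sigma_m^*\to\Sigma_n^*$ such that

{\rm(1)} $\tau_{\sigma(\bi)}/\rho_\bi$ takes only finitely many values;

{\rm(2)} if $\bi\neq\bi'$ and $\rho_\bi=\rho_{\bi'}$, then $\sigma(\bi)\neq\sigma(\bi')$.
\end{pro}

\begin{proof}
Let $f:(\Sigma_m,d_\brho)\to(\Sigma_n,d_\btau)$ be a bijection such that $f$ and $f^{-1}$ are $L$-Lipschitz. The common Hausdorff dimension $\delta>0$ satisfies $\sum\rho_j^\delta=\sum\tau_k^\delta=1$. Let $\nu$ be the product measure on $\Sigma_n$ with $\nu[\bj]=\tau_\bj^\delta$. Fix $\ell$ with $L^2(\max_k\tau_k)^\ell<1$, and let $A$ be the finite set of the sums $\sum_{\bw\in W}\tau_\bw^\delta$ with $\emptyset\neq W\subset\{1,\dots,n\}^\ell$.

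\medskip
\textbf{Step 1. Images of cylinders.}
Let $[\bk(\bi)]$ be the smallest cylinder containing $f[\bi]$. Then $\tau_{\bk(\bi)}=\diam f[\bi]\leq L\rho_\bi$. If $|\bw|=\ell$, the set $f^{-1}[\bk(\bi)\bw]$ has diameter at most $L^2\rho_\bi\tau_\bw<\rho_\bi$, so it lies in $[\bi a]$ as soon as it meets $[\bi a]$. Thus each $f[\bi a]$, and hence also $f[\bi]$, is a union of cylinders $[\bk(\bi)\bw]$ with $|\bw|=\ell$. In particular,
\begin{equation}\label{finite}
\nu(f[\bi a])\in\tau_{\bk(\bi)}^\delta A\qquad\text{and}\qquad \nu(f[\bi])\in\tau_{\bk(\bi)}^\delta A .
\end{equation}

\textbf{Step 2. A cylinder of constant density.}
Put $g(\bi)=\nu(f[\bi])/\rho_\bi^\delta$. Then $0<g\leq L^\delta$, and $g(\bi)=\sum_a\rho_a^\delta\,g(\bi a)$ is a weighted mean of the numbers $g(\bi a)$. By \eqref{finite}, the quotients $g(\bi a)/g(\bi)$ form a finite set. Choose $\varepsilon>0$ so that this set misses the interval $(1,1+\varepsilon)$, and choose $\bi_0$ so that $g_0=g(\bi_0)$ satisfies $(1+\varepsilon)g_0>\sup g$.

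Suppose $g(\bi)=g_0$. Then every $g(\bi a)$ is less than $(1+\varepsilon)g_0$, hence at most $g_0$. Their mean is $g_0$, so they all equal $g_0$. By induction, $g(\bi_0\bi)=g_0$ for every word $\bi$.

\medskip
\textbf{Step 3. The map $\sigma$.}
By Step 1 we can choose $\sigma(\bi)=\bk(\bi_0\bi)\bw$ with $|\bw|=\ell$ and $[\sigma(\bi)]\subset f[\bi_0\bi]$. By Step 2 and \eqref{finite},
$$
g_0\,\rho_{\bi_0}^\delta\,\rho_\bi^\delta=\nu(f[\bi_0\bi])\in\tau_{\bk(\bi_0\bi)}^\delta A .
$$
So $\tau_{\bk(\bi_0\bi)}/\rho_\bi$ takes finitely many values, and (1) follows. If $\bi\neq\bi'$ have the same ratio, neither is a prefix of the other. Then $f[\bi_0\bi]$ and $f[\bi_0\bi']$ are disjoint, which gives (2).
\end{proof}

Let $\D(\brho)\sim\D(\btau)$, and let $\blambda$ be any multiplicatively independent tuple such that $\langle\blambda\rangle$ contains all the $\rho_j$ and $\tau_k$. Define $X$ and $Y$ as in Theorem \ref{main1}. Let $D\subset\Z^s$ be the finite set of values of $\log_\blambda(\tau_{\sigma(\bi)}/\rho_\bi)$. The map $\sigma$ sends the words ending at $z$ injectively to words ending in $z+D$. Therefore
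\begin{equation}\label{key}
N_X(z)\leq\sum_{v\in D}N_Y(z+v)\qquad\text{for all } z\in\Z^s .
\end{equation}
This inequality, and the one with $X$ and $Y$ exchanged, are all that we shall use about Lipschitz equivalence.

\medskip
\noindent\textbf{Proof of Theorem \ref{main1}(i).}
By \eqref{key}, for each $k\geq1$ there is $v_k\in D$ with $kX_j+v_k\in\CJ_Y\subset\bC_Y$. Divide by $k$ and let $k\to\infty$. Since $\bC_Y$ is a closed cone, $X_j\in\bC_Y$. Thus $\bC_X\subset\bC_Y$, and the reverse inclusion holds by symmetry. \qed

\begin{remark}\label{common}
The argument applies when $\blambda$ is a basis of the group generated by all the $\rho_j$ and $\tau_k$. Then $X$ and $Y$ together span $\R^s$, and since $\bC_X=\bC_Y$, each of them does. So $\blambda$ is a common pseudo-basis. This recovers the fact, a consequence of \cite{FM}, that equivalent vectors always have one.
\end{remark}

\section{\textbf{Variation of the multiplicity}}

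Put $\balpha=-(\log\lambda_1,\dots,\log\lambda_s)$, so that $\balpha\cdot X_j=-\log\rho_j>0$. Taking the inner product of $\kappa(\bi)$ with $\balpha$ gives
\begin{equation}\label{length}
|\bi|\leq c\,|\kappa(\bi)|,\qquad\text{where } c=|\balpha|/\min_j(\balpha\cdot X_j).
\end{equation}
A point $x=\sum t_jX_j$ with $t_j\geq0$ is within $R_X=\sum|X_j|$ of $\sum\lfloor t_j\rfloor X_j\in\CJ_X$. Hence, for every $x\in\bC_X$,
\begin{equation}\label{near}
\m_X(x)=N_X(z')\quad\text{for some } z'\in\CJ_X \text{ with } |z'-x|\leq R_X .
\end{equation}

\emph{Dickson's lemma} \cite{Dic} says that every set $U\subset\N^m$ has a finite subset $U_0$ such that each element of $U$ is coordinatewise at least some element of $U_0$. (Otherwise one could pick a sequence in $U$ in which no term dominates an earlier one. But every sequence in $\N^m$ has a coordinatewise non-decreasing subsequence.) This principle appears in \cite{FRZ} for another purpose, the finiteness of the Frobenius set. Here it gives a quick proof of the slow variation theorem of that paper, in the following form.

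\begin{lemma}\label{slow}
For each $R>0$ there is $C>0$ such that
$$
N_X(z)\leq(2+|x|)^C\,\m_X(x)
$$
whenever $x\in\bC_X$, $z\in\Z^s$ and $|z-x|\leq R$.
\end{lemma}

\begin{proof}
Take $z'$ as in \eqref{near}. The vector $v=z'-z\in\Z^s$ has length at most $R+R_X$. There are finitely many such vectors, so we may regard $v$ as fixed. Apply Dickson's lemma to
$$
U=\Big\{u\in\N^m;\ v+\sum_ju_jX_j\in\CJ_X\Big\}.
$$
For each $u\in U_0$ fix a word $\bw_u$ with $\kappa(\bw_u)=v+\sum_ju_jX_j$. Let $K$ be an upper bound for $u_1+\dots+u_m$ on $U_0$.

Let $\bi$ be a word with $\kappa(\bi)=z$. Since $v+z\in\CJ_X$, the vector of letter counts of $\bi$ belongs to $U$, so it dominates some $u\in U_0$. For each $j$, delete $u_j$ occurrences of the letter $j$ from $\bi$; then append $\bw_u$. The resulting word $\bi'$ satisfies $\kappa(\bi')=z+v=z'$.

Given $u$ and $\bi'$, we recover $\bi$ by removing the suffix $\bw_u$ and reinserting the $u_1+\dots+u_m\leq K$ deleted letters. By \eqref{length}, each insertion can be made in at most $m(1+c|z|)$ ways. Hence
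$$
N_X(z)\leq\#U_0\cdot\big(m(1+c|z|)\big)^K\,N_X(z').
$$
As $|z|\leq|x|+R$ and $N_X(z')=\m_X(x)$, the lemma follows.
\end{proof}

\begin{remark}\label{exists}
As in \cite{FRZ}, slow variation implies that the limit \eqref{gamma} exists. A word has at most one prefix with a given value of $\kappa$, so concatenation gives $N_X(z)N_X(z')\leq N_X(z+z')$. By \eqref{near} and Lemma \ref{slow} with $R=2R_X$, the numbers $b_k=\log\m_X(k\theta)$ satisfy
$$
b_k+b_l\leq b_{k+l}+\varphi(k+l),\qquad \varphi(t)=C\log(2+t).
$$
De Bruijn and Erd\H{o}s \cite{dBE} proved that such an inequality, for any positive increasing $\varphi$ with $\int_1^\infty\varphi(t)t^{-2}\,dt<\infty$, forces $b_k/k$ to have a limit in $(-\infty,\infty]$. The limit is finite because $N_X(z)\leq m^{1+c|z|}$ by \eqref{length}.
\end{remark}

\section{\textbf{Proof of Theorem \ref{main1}(ii)}}

Let $x\in\bC_X=\bC_Y$. By \eqref{near}, $\m_X(x)=N_X(z)$ for some $z\in\Z^s$ with $|z-x|\leq R_X$. Apply \eqref{key}, and then Lemma \ref{slow} for $Y$ with $R=R_X+\max_{v\in D}|v|$:
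$$
\m_X(x)\leq\sum_{v\in D}N_Y(z+v)\leq\#D\cdot(2+|x|)^C\,\m_Y(x).
$$
Exchanging $X$ and $Y$, we find a constant $C'$ such that
$$
|\log\m_X(x)-\log\m_Y(x)|\leq C'\log(2+|x|)\qquad\text{for all } x\in\bC_X .
$$
Put $x=k\theta$, divide by $k$ and let $k\to\infty$. This gives $\gamma_X(\theta)=\gamma_Y(\theta)$. \qed

\section{\textbf{Proof of Theorem \ref{main2}}}

A set in $\D(\brho)$ also belongs to $\D(\brho^p)$, through the $p$-fold compositions of its similarities, and reordering the similarities does not change the set. So the condition in Theorem \ref{main2} is sufficient.

For the converse, assume $\D(\brho)\sim\D(\btau)$ and fix a common pseudo-basis (Remark \ref{common}). For $t\in\R^s$ put
$$
P_X(t)=\sum_{j=1}^me^{-t\cdot X_j},\qquad P_Y(t)=\sum_{k=1}^ne^{-t\cdot Y_k}.
$$
Up to the sign of $t$, $\log P_X$ is the pressure function used in \cite{FRZ} to compute $\gamma_X$. We obtain an invariant from it directly.

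\subsection{An invariant hypersurface}
Coplanarity is not needed for the next lemma.

\begin{lemma}\label{surface}
$P_X(t)=1$ if and only if $P_Y(t)=1$.
\end{lemma}

\begin{proof}
Grouping words by length gives $\sum_zN_X(z)e^{-t\cdot z}=\sum_{r\geq0}P_X(t)^r$. Multiply \eqref{key} by $e^{-t\cdot z}$ and sum over $z$:
$$
\sum_{r\geq0}P_X(t)^r\leq\Big(\sum_{v\in D}e^{t\cdot v}\Big)\sum_{r\geq0}P_Y(t)^r .
$$
So $P_Y(t)<1$ implies $P_X(t)<1$, and by symmetry $\{P_X<1\}=\{P_Y<1\}$. Both functions are continuous and strictly decreasing in the direction $\balpha=-(\log\lambda_1,\dots,\log\lambda_s)$. Hence $\{P_X=1\}$ and $\{P_Y=1\}$ both equal the boundary of this set.
\end{proof}

\subsection{The coplanar case}
Now let $\brho$ and $\btau$ be coplanar. Each of $X$ and $Y$ spans $\R^s$, so the two hyperplanes miss the origin. Thus there are unique, and therefore rational, vectors $\eta$ and $\zeta$ with $\eta\cdot X_j=1$ and $\zeta\cdot Y_k=1$ for all $j,k$. The rational numbers $c_k=\eta\cdot Y_k$ are positive, because $Y_k\in\bC_X\setminus\{0\}$.

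Since $P_X(t+r\eta)=e^{-r}P_X(t)$, the function $P_X$ equals $1$ at the point $t+(\log P_X(t))\eta$. By Lemma \ref{surface}, so does $P_Y$. That is,
\begin{equation}\label{identity}
\sum_{k=1}^ne^{-t\cdot Y_k}P_X(t)^{-c_k}=1\qquad\text{for all } t\in\R^s .
\end{equation}

\emph{Claim. The numbers $\zeta\cdot X_j$ are all equal.}

\medskip
Consider the entire function $\Phi(b)=\sum_je^{-b\,\zeta\cdot X_j}$. Taking $t=b\zeta$ in \eqref{identity} gives
\begin{equation}\label{line}
\sum_{k=1}^n\Phi(b)^{-c_k}=e^b\qquad\text{for all } b\in\R .
\end{equation}
Suppose the claim fails. Then, for a suitable integer $M\geq 1$, $\Phi$ is a Laurent polynomial in $e^{-b/M}$ with at least two terms, so it has a complex zero. Let $b_0$ be a zero of least modulus; $b_0\neq0$ as $\Phi(0)=m$. On the disc $|b|<|b_0|$ the function $\Phi$ has a holomorphic logarithm that is real on the real diameter. With this branch, \eqref{line} holds on the whole disc by the identity theorem.

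Let $b\to b_0$ within the disc, so that $\Phi(b)\to0$. The terms of \eqref{line} with the largest $c_k$ are identical, tend to infinity in modulus, and dominate the remaining terms. So the left side is unbounded while the right side is bounded. This contradiction proves the claim.

\medskip
By the claim and the uniqueness of $\eta$, the vector $\zeta$ is a multiple of $\eta$. Hence all the $c_k$ equal one positive rational number $p/q$. Now \eqref{identity} reads $P_Y=P_X^{p/q}$, so $P_X^p=P_Y^q$, or
$$
\sum_{|\bi|=p}e^{-t\cdot\log_\blambda\rho_\bi}=\sum_{|\bj|=q}e^{-t\cdot\log_\blambda\tau_\bj}\qquad\text{for all } t\in\R^s .
$$
The functions $t\mapsto e^{-t\cdot z}$, $z\in\Z^s$, are linearly independent. Therefore each number occurs equally often in $\brho^p$ and in $\btau^q$. \qed

\end{document}
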